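\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Do}{D^{\mathrm{out}}}
\newcommand{\Di}{D^{\mathrm{in}}}
\newcommand{\Wo}{W^{\mathrm{out}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\newcommand{\ER}{Erd\H{o}s-R\'{e}nyi }
\title{The exact alignment threshold for all correlated \ER graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the hidden vertex correspondence between two correlated \ER graphs can be recovered exactly, with no assumption on their densities or on the strength or sign of the correlation. Two conditions govern recovery, one local and one global, and either can be the binding one. We find the limiting success probability across the global transition. We locate the local transition up to a bounded additive term, and up to a vanishing term whenever that transition is sharp. For graphs of constant density with edge correlation $\rho$, the threshold is $n\rho^2=4\log n-(16\pi^2+o(1))/\log n$.
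\end{abstract}

Two networks on the same population tend to share edges, and this can be enough to identify the vertices of one of them after its labels have been removed \cite{NS}. Pedarsani and Grossglauser \cite{PG} began the information-theoretic study of this effect. Cullina and Kiyavash \cite{CK16,CK17} found the threshold for exact recovery, with additive precision $\omega(1)$, for sparse and strongly correlated graphs. Wu, Xu, and Yu \cite{WXY} removed the sparsity requirement for positively correlated graphs of equal density, but with precision $\eps\log n$.

This paper gives the threshold for every joint edge distribution, with precision $\omega(1)$ or better. Two new features appear. First, the criterion of \cite{WXY} is not sufficient in general, and a second condition is needed. Second, unless the noise is very weak, the errors that set the local threshold are long cycles rather than transpositions.

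\section{Model}
\subsection{The recovery problem}
Let $G_a$ and $G_b$ be random graphs on $[n]$ with edge indicators $A_e$ and $B_e$. The pairs $(A_e,B_e)$, $e\in\binom{[n]}{2}$, are independent, and each equals $(g,h)\in\{0,1\}^2$ with probability $p_{gh}$. The distribution $\bfp$ may depend on $n$ in any way. An independent uniform permutation $\Pi$ relabels $G_a$ to give $G_c$, and an estimator sees $(G_c,G_b)$. Let $P^*$ be the largest probability with which an estimator can output $\Pi$. Exact recovery is \emph{possible} if $P^*\to1$.

\subsection{Parameters of the edge distribution}
Let $\alpha$ be the larger and $\gamma$ the smaller of $\sqrt{p_{00}p_{11}}$ and $\sqrt{p_{01}p_{10}}$. Define
\[
\theta=(\alpha-\gamma)^2,\qquad r=\gamma/\alpha ,
\]
with $r=1$ if $\alpha=0$. The ratio $r$ measures the noise.

Let $a_g$ and $b_h$ be the marginals of $\bfp$, and let $\ell_{gh}=p_{gh}/(a_gb_h)$. Write $I$ and $V$ for the mean and variance of $\iota=\log\ell(A_e,B_e)$, so $I$ is the mutual information of $\bfp$. With $t=\binom n2$, define
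\[
\zeta=\frac{tI-\log n!}{\sqrt{tV}},
\]
read as $\pm\infty$ if $V=0$. Let $\Phi$ be the standard normal distribution function.

The finest result uses one more parameter, defined for $0<r<1$. Let $K_{gh}=\sqrt{p_{gh}}$. Let $\sqrt\lambda$ be the top singular value of $K$, with positive unit singular vectors $u$ and $v$. Then $q_{gh}=u_gK_{gh}v_h/\sqrt\lambda$ is a probability distribution. With $I_q$ its mutual information, define
\[
\beta=\frac{\pi^2\alpha\gamma\log^2 r}{nI_q^2}.
\]

\subsection{Results}
The first two theorems hold for every sequence $\bfp$.

\begin{theorem}\label{thm:ach}
If $n\theta\ge\log n+\omega(1)$, then $P^*\ge\Phi(\zeta)-o(1)$.
\end{theorem}

\begin{theorem}[Converse bound]\label{thm:conv}
We always have $P^*\le\Phi(\zeta)+o(1)$. If $n\theta\le\log n-\omega(1)$, then $P^*=o(1)$.
\end{theorem}

These determine $P^*$ up to $o(1)$ whenever $|n\theta-\log n|\to\infty$. The third theorem treats the remaining window.

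\begin{theorem}\label{thm:window}
Let $n\theta=\log n+O(1)$.
\begin{enumerate}
\item[(i)] If $r\log n=O(1)$, then $\limsup P^*<1$.
\item[(ii)] If $r\log n\to\infty$, then $\beta=O(1/(r\log n))$, and for each fixed $\eps_0\in(0,1)$,
\[
P^*=\begin{cases}\Phi(\zeta)+o(1)&\text{if } n\theta\ge\log n-(1-\eps_0)\beta,\\
o(1)&\text{if } n\theta\le\log n-(1+\eps_0)\beta.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] If $r=O(1/\log n)$, exact recovery is possible if and only if $n\theta-\log n\to\infty$ and $\zeta\to\infty$.
\item[(b)] If $p_{01}=p_{10}$, $p_{00}p_{11}\ge p_{01}p_{10}$, and $n\theta\ge\log n-o(1)$, then $\zeta\to\infty$.
\item[(c)] Fix $a_1,b_1\in(0,1)$ and $\eps>0$, and let $\rho$ be the correlation coefficient of $A_e$ and $B_e$. Then $P^*\to1$ if $n\rho^2\ge4\log n-(16\pi^2-\eps)/\log n$, and $P^*\to0$ if $n\rho^2\le4\log n-(16\pi^2+\eps)/\log n$.
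\end{enumerate}
\end{corollary}

Part (b) explains why the global condition $\zeta\to\infty$, which is roughly $nI>2\log n$, is not needed in \cite{CK17} or \cite{WXY} to the precision considered there; for \cite{CK17} see also Lemma~\ref{lem:flat}. Two examples show that it cannot be dropped.

First, let $p_{01}=0$, $a_1=\frac12$ and $b_1\to0$. Then $\theta=b_1/2$ and $I\sim b_1\log2$. The local condition holds from $nb_1\sim2\log n$ onward, but recovery requires $nb_1\ge(2/\log 2-o(1))\log n$.

Second, let $p_{11}=0$ and $p_{01}=p_{10}\to0$. Then $I\sim\theta$, and the threshold is $n\theta\sim2\log n$. After complementing one graph, this shows that the constant in the sufficient condition $n\theta\ge2\log n+\omega(1)$ of \cite{CK16,CK17} is the best possible in terms of $\theta$ alone.

We leave two finer questions open: the limit of $P^*$ in Theorem~\ref{thm:window}(i), and its behavior in part (ii) when $\log n-n\theta\sim\beta$.

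\section{Preliminaries}
\subsection{Notation}
Throughout,
\[
L=\log n,\qquad x=ne^{-n\theta},\qquad \kappa=rL,\qquad k_0=ne^{-\sqrt L}.
\]
The letters $c,C$ denote positive constants whose values may change. We take $n$ large and pass to subsequences freely. Permutations are denoted by $\sigma$.

If $\theta=0$, the graphs are independent and $P^*=1/n!$, so assume $\theta>0$. Complementing a graph changes neither $P^*$ nor $\theta,r,\zeta,\beta$. We may therefore assume
\[
\Delta=p_{00}p_{11}-p_{01}p_{10}>0,\qquad p_{11}\le p_{00}.
\]
Since $\ell_{gh}=1+(-1)^{g+h}\Delta/(a_gb_h)$ and $a_1b_1\le a_0b_0$, we have $\ell_{01},\ell_{10}\le1\le\ell_{00}\le\ell_{11}$. Also $p_{11}\ge\theta$.

The matrix $KK^\top$ has trace $1$ and determinant $\theta$. Its eigenvalues $\lambda\ge1-\lambda$ satisfy $\lambda(1-\lambda)=\theta$, so $\lambda\le e^{-\theta}$ and $\lambda=e^{-\theta+O(\theta^2)}$. Put $\psi_j=\lambda^j+(1-\lambda)^j$.

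Let $\mathsf d(y)=y\log y-y+1$. The ratio $\mathsf d(y)/(y-1)^2$ is decreasing and at most $1$. For $y_0\ge1$,
\begin{equation}\label{eq:d}
y\log^2y\le C(1+\log y_0)\,\mathsf d(y)\qquad(0\le y\le y_0).
\end{equation}

\subsection{MAP estimation}
Index the candidate alignments by their difference $\sigma$ from the true one. The posterior probability of $\sigma$ is proportional to
\[
\cL(\sigma)=\prod_e\ell(A_{\sigma e},B_e).
\]
For a $\sigma$-invariant set $E$ of pairs, define
\[
D_E=\sum_{e\in E}\log\frac{K(A_{\sigma e},B_e)}{K(A_e,B_e)},\qquad
\delta_E=\sum_{e\in E}(A_eB_e-A_{\sigma e}B_e).
\]
Then $e^{D_E}=r^{\delta_E}$, with $0^0=1$. Taking all pairs gives $\cL(\sigma)/\cL(id)=e^{2D(\sigma)}$. Call $\sigma\ne id$ \emph{bad} if $D(\sigma)\ge0$, or equivalently $\delta(\sigma)\le 0$. The MAP estimator succeeds if no permutation is bad.

For converse bounds, let $Z=\sum_\sigma e^{2D(\sigma)}$ and let $w$ be the posterior distribution of $\Pi$. Then
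\begin{equation}\label{eq:Z}
P^*=\E\max w\le\Big(\E\sum w^2\Big)^{1/2}=(\E\,w(\Pi))^{1/2}=(\E[1/Z])^{1/2}.
\end{equation}

\subsection{Inner and outer pairs}
Let $S$ be the set of vertices moved by $\sigma$, and let $k=|S|$. At most $n^k$ permutations move $k$ vertices, and at most $n^k/k$ of them are single cycles.

A pair is \emph{outer} if it has one endpoint in $S$ and \emph{inner} if it has two. Accordingly $D(\sigma)=\Do_\sigma+\Di_\sigma$, and the two terms are independent. None of the $k(n-k)$ outer pairs is fixed by $\sigma$, and at most $k/2$ inner pairs are fixed. Let $E_S$ be the set of inner and outer pairs, and let $N_k=|E_S|=k(2n-k-1)/2$.

The outer pairs form an array. Each $y\notin S$ indexes a \emph{column}. Each $i\in S$ has two \emph{rows}, $A_i=(A_{iy})_{y\notin S}$ and $B_i=(B_{iy})_{y\notin S}$.

\subsection{Proof outline}
Permutations that move more than $k_0$ vertices are handled in Lemma~\ref{lem:large}. They matter only through the comparison of $\cL(id)$ with $n!$, which is the source of $\zeta$.

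For smaller permutations the union bound is about $\sum_kx^k$. This proves Theorem~\ref{thm:ach}. A second moment bound for transpositions gives a matching converse when $\kappa$ is bounded.

When $\kappa\to\infty$, the expected number of bad $k$-cycles is about $x^k/\sqrt{k^3\kappa}$. Transpositions are then rare at $x=1$, but long cycles become numerous in expectation as soon as $x>1$. A long cycle actually occurs only if its subpaths also occur. This confines the partial sums of its scores to a strip, which has probability about $e^{-\beta k}$. The threshold is therefore at $\log x\sim\beta$.

\subsection{Related work}
The main theorem of \cite{CK17} gives recovery when $np_{11}\ge\log n+\omega(1)$, provided $1-p_{00}=O(1/\log n)$ and $r^2=O(\log^{-3}n)$. These hypotheses imply $n\theta\ge\log n+\omega(1)$ and $\ell_{11}\to\infty$, so that result follows from Theorem~\ref{thm:ach} and Lemma~\ref{lem:flat}. Our Lemma~\ref{lem:trace} is the cycle identity of \cite{CK17} in matrix form. The matrix $K$ also governs database alignment \cite{CMK}.

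The closest result is \cite[Theorem 4]{WXY}. For $p_{01}=p_{10}$ and positive correlation, it gives recovery if $n\theta\ge(1+\eps)\log n$ and failure if $n\theta\le(1-\eps)\log n$. We borrow from that paper the idea of bounding the true score over sets $S$ and the competing score over permutations. For Gaussian edge weights, which we do not treat, Ganassali \cite{Gan} proved recovery for $n\rho^2\ge(4+\eps)\log n$ and failure for $n\rho^2\le4\log n-\log\log n-\omega(1)$. Both of these converses use transpositions. Partial recovery is studied in \cite{WXY,DD,Du}.

The role of long augmenting cycles in planted matching appears in \cite{SSZ,DWXY,KNW}. The confinement mechanism comes from work on minimum mean-weight cycles by Mathieu and Wilson \cite{MW} and by Ding, Sun, and Wilson \cite{DSW}, where it produces a correction $\pi^2/(2\log^2n)$. Weights in that model are independent, whereas ours are dependent and the objective is quadratic.

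The bound $\Phi(\zeta)$ is an information spectrum bound of the kind used in channel coding \cite{VH,PPV}. The example with $p_{11}=0$ is a planted form of the packing problem of Bollob\'as, Janson, and Scott \cite{BJS}.

\section{Cycles and tilted measures}
\subsection{Generating functions}
\begin{lemma}\label{lem:trace}
Let $X,X'$ be $2\times2$ matrices and let $O$ be an orbit of $j$ pairs under $\sigma$. Then
\[
\sum_{A,B\in\{0,1\}^O}\ \prod_{e\in O}X(A_e,B_e)X'(A_{\sigma e},B_e)=\tr(XX'^\top)^j .
\]
If $XX'^\top$ has real eigenvalues and $j\ge2$, this has absolute value at most $\big((\tr XX'^\top)^2-2\det XX'^\top\big)^{j/2}$.
\end{lemma}
\begin{IEEEproof}
Sum over each $B_e$ first. The inequality is $\|\cdot\|_j\le\|\cdot\|_2$ applied to the eigenvalues.
\end{IEEEproof}

Taking $X=X'=K$ shows that $\E e^{D_O}=\psi_j$, and that $\psi_j\le(1-2\theta)^{j/2}\le e^{-j\theta}$ for $j\ge2$.

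\begin{lemma}\label{lem:tail}
Let $E$ be $\sigma$-invariant with no fixed pair, and let $y\ge0$. Then
\[
P[D_E\ge-y]\le e^{y-\theta|E|}\min\big\{1,\,C/\sqrt{|E|\theta r}\big\}.
\]
\end{lemma}
\begin{IEEEproof}
The first bound is Markov's inequality. For the second, compute $\E z^{\delta_E}$ using $X_{gh}=p_{gh}z^{gh}$ and $X'_{gh}=z^{-gh}$. At $z=re^{\mathrm i\varphi}$, the matrix $XX'^\top$ has trace $1$ and determinant $\theta+2\alpha\gamma(1-\cos\varphi)$. The determinant is at most $(\alpha+\gamma)^2\le\frac14$, so the eigenvalues are real. Fourier inversion gives
\[
r^iP[\delta_E=i]\le\frac{e^{-\theta|E|}}{2\pi}\int_{-\pi}^{\pi}e^{-2|E|\alpha\gamma(1-\cos\varphi)}d\varphi\le\frac{Ce^{-\theta|E|}}{\sqrt{|E|\alpha\gamma}}.
\]
The sum of $r^{-i}$ over $i$ with $r^i\ge e^{-y}$ is at most $e^y/(1-r)$, and $\alpha\gamma(1-r)^2=\theta r$.
\end{IEEEproof}

For a single $k$-cycle $\sigma$, the \emph{tilted measure} $Q_\sigma$ on the outer pairs has density
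\[
\Lambda_\sigma=\psi_k^{-(n-k)}e^{\Do_\sigma}=\prod_{y\notin S}\Lambda_{\sigma,y},\qquad
\Lambda_{\sigma,y}=\frac1{\psi_k}\prod_{i\in S}\frac{K(A_{\sigma(i)y},B_{iy})}{K(A_{iy},B_{iy})}.
\]
We have $\E\Lambda_{\sigma,y}=1$ and $\E\Lambda_{\sigma,y}^2\le\psi_k^{-2}$.

\subsection{The information density}
Let $\rho^2=\Delta^2/(a_0a_1b_0b_1)=\sum a_gb_h(\ell_{gh}-1)^2$. Call $\bfp$ \emph{flat} if $n\theta\le3L$ and $\ell_{11}\le e^{16}$.

\begin{lemma}\label{lem:flat}
Let $n\theta\ge L/2$. If $\bfp$ is not flat, then $\zeta\ge c\sqrt n$. If $\bfp$ is flat, then $\rho^2=\Theta(L/n)$ and $\sqrt n\le tV\le CnL$. In that case $(\log\cL(id)-tI)/\sqrt{tV}$ is asymptotically standard normal, and
\begin{equation}\label{eq:mgf}
\E e^{-\vartheta\iota}\le\exp(-\vartheta I+C\vartheta^2\rho^2)\qquad(0\le\vartheta\le\tfrac12).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By Jensen's inequality, $I\ge-2\log\sum K_{gh}\sqrt{a_gb_h}\ge-\log\lambda\ge\theta$. If $\ell_{11}>e^{16}$, then $I\ge a_1b_1\mathsf d(\ell_{11})\ge15p_{11}\ge15\theta$. Thus a distribution that is not flat has $nI\ge3L$, and so $tI-\log n!\ge tI/3$. Since $\ell_{11}\le1/p_{11}\le n$, \eqref{eq:d} gives $V\le CLI$. Hence $\zeta\ge c\sqrt n$.

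Now let $\bfp$ be flat. From $\theta=\Delta^2/(\alpha+\gamma)^2$ we get $\rho^2/4\le\ell_{00}\ell_{11}\theta\le\rho^2$, so $\rho^2=\Theta(L/n)$. The bound $\max(y,\sqrt y)\log^2y\le C(y-1)^2$ and Taylor's theorem give $V\le C\rho^2$ and \eqref{eq:mgf}. In the other direction,
\[
\E\iota^2\ge p_{11}\log^2\ell_{11}\ge c\Delta^2/(a_1b_1)\ge c\Delta\rho\ge c\theta^{3/2},
\]
while $I^2\le\rho^4$. So $tV\ge\sqrt n$. Lindeberg's condition holds because $\iota\le16$ and $p_{gh}\le\ell_{gh}$: values of $\iota$ below $-n^{1/5}$ contribute less than any power of $1/n$ to $V$.
\end{IEEEproof}

\subsection{Paths in the noisy regime}\label{sec:paths}
In this subsection we assume
\begin{equation}\label{eq:noisy}
\kappa\to\infty,\qquad|n\theta-L|\le2\log L .
\end{equation}
Let $\E_0$ denote expectation under the \emph{reference measure}. Under it all entries are independent, $A$-entries have law $(u_0^2,u_1^2)$, and $B$-entries have law $(v_0^2,v_1^2)$. Put $\eta=(1-\lambda)/\lambda\sim L/n$. The singular value decomposition of $K$ gives
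\[
f_{gh}:=\frac{K_{gh}}{\sqrt\lambda\,u_gv_h}=1+\sqrt\eta\,\chi_g\chi'_h,
\]
where $\chi$ and $\chi'$ have mean $0$ and variance $1$ under $\E_0$. With respect to the reference measure, $q$ has density $f$ and $\bfp$ has density $\lambda f^2$. Define
\[
J=1+\log(1/r),\qquad\mu=nI_q,\qquad s^2=n\alpha\gamma\log^2r,\qquad\text{so that}\quad\beta=\pi^2s^2/\mu^2 .
\]

\begin{lemma}\label{lem:q}
Assume \eqref{eq:noisy}.
\begin{enumerate}
\item[(a)] $1/L\le r\le f\le1/r\le L$ and $\E_q\log^2f\le CJI_q$.
\item[(b)] $c\kappa J\le\mu\le2L$, $\mu/\log L\to\infty$, $s^2=\Theta(\kappa J^2)$, and $(2L)^{-2}\le(J/\mu)^2\le\beta\le C/\kappa$.
\item[(c)] $\log f_{gh}=I_q+\phi_g+\phi'_h+\varrho_{gh}$, where $\E_q[\varrho|g]=\E_q[\varrho|h]=0$, $|\varrho|\le J$ and $n\E_q\varrho^2\sim s^2$. The functions $\phi,\phi'$ are centered, are bounded by $3J$, and have variance at most $CJI_q$.
\end{enumerate}
\end{lemma}
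\begin{IEEEproof}
The signs of $f-1$ alternate, and $f_{00}f_{11}/(f_{01}f_{10})=1/r$. So each of $f_{00},f_{11},1/f_{01},1/f_{10}$ lies in $[1,1/r]$. With \eqref{eq:d} this gives (a).

Since $I_q=\E_0\mathsf d(f)$ and $\E_0(f-1)^2=\eta$, we have
\[
\eta\ge I_q\ge\eta\,\mathsf d(1/r)/(1/r-1)^2\ge c\eta rJ .
\]
Either $\kappa\ge\sqrt L$ or $J\ge\frac12\log L$, so $\kappa J/\log L\to\infty$. Also $s^2=n\theta r\log^2r/(1-r)^2=\Theta(\kappa J^2)$. This gives (b).

For (c), let $\Sigma_q=\sum_{g,h}1/q_{gh}$ and $\varrho_{gh}=(-1)^{g+h}\log(1/r)/(q_{gh}\Sigma_q)$. Both conditional means of $\varrho$ vanish. The alternating sum of the entries of $\log f-\varrho$ is zero, so $\log f-\varrho$ is a function of $g$ plus a function of $h$. From $q_{g0}+q_{g1}=u_g^2$ and $(K^\top K)_{01}=(2\lambda-1)v_0v_1$ we find $\Sigma_q=\lambda(2\lambda-1)/(\alpha\gamma)$. Hence $n\E_q\varrho^2=n\log^2r/\Sigma_q\sim s^2$.

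Finally, $|\phi+\phi'|\le3J$, and averaging over one argument bounds the other function. The variance bound follows from (a), because $\varrho$ is orthogonal to $\phi+\phi'$ and the correlation of $\phi$ with $\phi'$ is at most $\sqrt\eta$ in absolute value.
\end{IEEEproof}

Let $\sigma$ move $k\le k_0$ vertices, so that rows have length $n'=n-k\sim n$. For rows $A,B$, let $\xi(A,B)=\sum_y\log f(A_y,B_y)$, and extend $\phi,\phi',\varrho$ to rows by summation in the same way. Then
\[
\Do_\sigma=\sum_{i\in S}\big(\xi(A_{\sigma(i)},B_i)-\xi(A_i,B_i)\big).
\]
The \emph{outer weight} of a path $\cP=(i_1,\dots,i_j)$ of distinct vertices in $S$ is
\begin{align}
\Wo(\cP)&=\sum_{m\le j}\xi(A_{i_m},B_{i_m})-\sum_{m<j}\xi(A_{i_{m+1}},B_{i_m})\nonumber\\
&=n'I_q+\phi(A_{i_1})+\phi'(B_{i_j})+\sum_{m\le j}\varrho(A_{i_m},B_{i_m})-\sum_{m<j}\varrho(A_{i_{m+1}},B_{i_m}).\label{eq:W}
\end{align}
For fixed $\eps>0$, call a row \emph{regular} if $|\phi(A)|\le\eps\mu$, or $|\phi'(B)|\le\eps\mu$, as appropriate. By Bernstein's inequality and Lemma~\ref{lem:q}, a row with the reference law is irregular with probability at most
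\begin{equation}\label{eq:reg}
2e^{-c\eps^2\mu/J}=o(\beta).
\end{equation}

Let $\widetilde Q$ be the law under which the rows $A_{i_1},B_{i_1},A_{i_2},\dots,B_{i_j}$ form a Markov chain, with every adjacent $A$-row and $B$-row having joint law $q^{\otimes n'}$.

\begin{lemma}\label{lem:gap}
Take $N$ paths along a cycle $\sigma$, with at least two vertices in every gap. Under $Q_\sigma$, the joint law of their rows is at most $2^N$ times the product of their laws $\widetilde Q$.
\end{lemma}
\begin{IEEEproof}
In one column, $Q_\sigma$ has reference density $(1+\eta^k)^{-1}\prod f$, where the product runs over the $2k$ adjacent pairs of entries. Integrating out a gap of $d\ge2$ vertices leaves the factor $1+\eta^d(f-1)\le1+\eta^2L$. Finally, $(1+\eta^2L)^n\le2$.
\end{IEEEproof}

\section{Achievability theorems}
\subsection{Permutations that move many vertices}
\begin{lemma}\label{lem:large}
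If $n\theta\ge(1-o(1))L$, the probability that some bad permutation moves more than $k_0$ vertices is at most $1-\Phi(\zeta)+o(1)$.
\end{lemma}
\begin{IEEEproof}
For $k>k_0$ there are $\binom nk\le(en/k_0)^k=n^{o(k)}$ choices of $S$. We distinguish three cases.

\emph{Case 1: $n\theta>3L$.} A permutation moving $k$ vertices moves at least $k(n-2)/2$ pairs. By Lemma~\ref{lem:tail}, the union bound $\sum_{k\ge2}n^ke^{-\theta k(n-2)/2}$ is $o(1)$.

\emph{Case 2: $\ell_{11}>e^{16}$.} Here $p_{11}^2\le a_1b_1\le e^{-16}p_{11}$ and $N_kp_{11}\ge0.49kL$. The Chernoff bound gives
\[
P\Big[\sum_{E_S}A_eB_e\le N_kp_{11}/2\Big]\le e^{-N_kp_{11}/8}\le n^{-k/17}.
\]
Apply Lemma~\ref{lem:trace} with $X=\bfp$, $X'_{gh}=z^{gh}$ and $z=e^8$. The eigenvalues are real because the entries are nonnegative, and
\[
(\tr XX'^\top)^2-2\det XX'^\top=1+2a_1b_1(z-1)+p_{11}^2(z-1)^2\le1+2p_{11}.
\]
Each fixed pair contributes a factor of at most $z$, so
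\[
P\Big[\sum_{E_S}A_{\sigma e}B_e\ge N_kp_{11}/2\Big]\le e^{4k-3N_kp_{11}}\le e^{4k}n^{-1.4k}.
\]
Sum the first bound over $S$ and the second over $\sigma$. Both sums are $o(1)$.

\emph{Case 3: $\bfp$ is flat.} We may assume that $\zeta$ is bounded below, and then $nI\ge(2-o(1))L$ by Lemma~\ref{lem:flat}. With $X=\bfp$ and $X'=\ell$, the eigenvalues in Lemma~\ref{lem:trace} are $1$ and $\rho^2$. So an orbit of length $j$ contributes $1+\rho^{2j}$ to $\E\cL(\sigma)$. If $\sigma$ fixes $j$ vertices, then
\[
\E\cL(\sigma)\le(1+\rho^2)^{\binom j2+n/2}(1+\rho^4)^{t/2}\le\exp(C_1j^2L/n+CL^2)
\]
for a constant $C_1\ge1$. There are at most $n!/j!$ such permutations.

Let $\eps=1/(4C_1)$. For $j\le\eps n$ we have $C_1j^2L/n-\log j!\le C_1L$, as one sees by treating $j\le\sqrt n$ and $j>\sqrt n$ separately. By Markov's inequality, with high probability all permutations with at most $\eps n$ fixed points have $\cL(\sigma)\le n!\,e^{L^3}$. Since $L^3=o(\sqrt{tV})$, Lemma~\ref{lem:flat} gives $P[\cL(id)>n!\,e^{L^3}]=\Phi(\zeta)+o(1)$.

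It remains to treat $k_0<k\le(1-\eps)n$. Let $\cL_S(\sigma)=\prod_{e\in E_S}\ell(A_{\sigma e},B_e)$. In this range $N_kI\ge(1+\eps-o(1))kL$. By \eqref{eq:mgf}, for a small constant $\vartheta$,
\[
P[\cL_S(id)\le n^{(1+\eps/2)k}]\le\exp\big((-\vartheta\eps/3+C\vartheta^2)kL\big)\le n^{-ck}.
\]
Also $\E\cL_S(\sigma)\le(1+\rho^2)^{k/2}(1+\rho^4)^{N_k/2}\le e^k$, so
\[
P[\cL_S(\sigma)\ge n^{(1+\eps/2)k}]\le e^kn^{-(1+\eps/2)k}.
\]
Again the sum of the first bound over $S$ and the sum of the second over $\sigma$ are $o(1)$.
\end{IEEEproof}

\subsection{Achievability above the window}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
By Lemma~\ref{lem:tail}, the expected number of bad permutations with $k\le k_0$ is at most
\[
\sum_{k\ge2}\big(ne^{-\theta(n-k_0)}\big)^k .
\]
Since $k_0L/n\to0$, we have $\theta(n-k_0)\ge L+\omega(1)$, so the sum is $o(1)$. Lemma~\ref{lem:large} covers the other permutations.
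\end{IEEEproof}

\subsection{Achievability inside the window}
Assume \eqref{eq:noisy}. To separate the cycles of a permutation, we use scores that do not depend on $S$:
\[
\xi_{ij}=\sum_{y\ne i,j}\log f(A_{iy},B_{jy}),\qquad\cost(\sigma)=\sum_{i\in S}(\xi_{ii}-\xi_{\sigma(i)i}).
\]
The cost is additive over the cycles of $\sigma$. Define $W(\cP)$ by the first line of \eqref{eq:W}, with $\xi_{ij}$ in place of $\xi(A_i,B_j)$. Let $\xi^S_{ij}$ be the part of $\xi_{ij}$ that comes from $y\in S$. All effects of the inner pairs are bounded by
\[
Y_\sigma=|\Di_\sigma|+\sum_{i\in S}\big(|\xi^S_{ii}|+|\xi^S_{\sigma(i)i}|\big),
\]
which is independent of the outer pairs. The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:Y}
Fix $\vartheta>0$ and let $\eps_n=e^{-\sqrt L/3}$. If $\sigma$ moves $k\le k_0$ vertices, then $\E e^{\vartheta Y_\sigma}\le e^{k\eps_n}$.
\end{lemma}

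Call a path \emph{admissible} if each of its subpaths, including the path itself, has $\Wo\ge-2\eps\mu$.

\begin{lemma}\label{lem:block}
Fix $\eps\in(0,\frac1{10})$ and $T>0$. If $\cP$ has $j$ vertices and $T/2\le\beta j\le3T$, then
\[
\E_{\widetilde Q}\big[e^{-\Wo(\cP)/(\eps\mu)}\one\{\cP\text{ admissible}\}\big]\le2e^{2/\eps}e^{-\beta j/(1+7\eps)^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:small}
If \eqref{eq:noisy} holds and $x\le e^{(1-\eps_0)\beta}$, then with high probability no bad permutation moves at most $k_0$ vertices.
\end{lemma}
\begin{IEEEproof}
Let $\eps=\eps_0/50$. Since $k_0\theta=o(\beta)$, for all $k\le k_0$ we have
\begin{equation}\label{eq:count}
n^ke^{-\theta k(n-k)}\le e^{(1-\eps_0+o(1))\beta k}\le e^{\beta k}.
\end{equation}

\emph{Step 1: reduction to one cycle.} We first show that with high probability no $\sigma$ with $k\le k_0$ has both $Y_\sigma>\eps\beta k$ and $\Do_\sigma\ge-2Y_\sigma$. Let $\vartheta=2+3/\eps$. For $y>\eps\beta k$ we have $e^{2y}\le\beta^{-1}e^{-3\beta k}(e^{\vartheta y}-1)$. Condition on $Y_\sigma$, and use Lemma~\ref{lem:tail}, \eqref{eq:count} and Lemma~\ref{lem:Y}. The expected number of such $\sigma$ is at most
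\[
\sum_k\beta^{-1}e^{-2\beta k}(e^{k\eps_n}-1)=O(\eps_n\beta^{-3})=o(1).
\]

Assume there is no such permutation, and let $\sigma$ be bad with $k\le k_0$. Then $\Do_\sigma\ge-Y_\sigma$ and $\cost(\sigma)\le Y_\sigma$, so $\cost(\sigma)\le\eps\beta k$. Some cycle of $\sigma$ therefore has cost at most $\eps\beta$ times its length. Rename this cycle $\sigma$ and its length $k$. It satisfies $\Do_\sigma\ge-\eps\beta k-Y_\sigma$, so our assumption gives
\begin{equation}\label{eq:near}
Y_\sigma\le\eps\beta k,\qquad\Do_\sigma\ge-2\eps\beta k .
\end{equation}
It suffices to exclude cycles that satisfy \eqref{eq:near}.

\emph{Step 2: short cycles.} Let $T$ be a large constant depending only on $\eps$, and let $T_1\ge2T$ be any constant. By Lemma~\ref{lem:tail} and \eqref{eq:count}, the expected number of cycles with $k\le T_1/\beta$ that satisfy \eqref{eq:near} is at most
\[
\sum_k\frac{Ce^{2T_1}}{k\sqrt{k\kappa}}=o(1).
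\]

\emph{Step 3: paths of very negative weight.} Consider a path with $j\le3T/\beta$ vertices, and take as columns all the vertices outside it. Since $\bfp$ has reference density $\lambda f^2$, we have $\E e^{-\Wo}=\lambda^{j(n-j)}$. If $j\ge2$, close the path into a cycle and apply Lemma~\ref{lem:Y}. This gives $\E e^{-W}\le2\lambda^{j(n-j)}$. The expected number of such paths with $W<-\eps\mu$ is thus at most $6Te^{3T}\beta^{-1}e^{-\eps\mu}$, which is $o(1)$ by Lemma~\ref{lem:q}(b). From now on assume that there are none.

\emph{Step 4: long cycles.} Let $\sigma$ be a cycle with $T_1/\beta<k\le k_0$. Put $m=\lceil T/\beta\rceil$ and $N=\lfloor k/m\rfloor$. Cut $\sigma$ into $N$ paths of between $m$ and $2m$ vertices. Split each into its last two vertices and the remainder, called its \emph{core}. This gives $2N$ pieces, and $TN\le\beta k\le3TN$. Let $\Xi$ be the sum of $\xi(A_{\sigma(i)},B_i)$ over the $2N$ arcs that join the pieces. Then
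\[
-\Do_\sigma=\sum_{\text{pieces}}\Wo(\cP)-\Xi .
\]

Suppose that \eqref{eq:near} holds. Then $Y_\sigma\le3TN$, so the terms of $Y_\sigma$ belonging to a core sum to more than $\eps\mu$ for at most $\eps N$ cores. The remaining cores are admissible by Step 3. Call their set $\mathcal B$. By Step 3 again, the pieces outside $\mathcal B$ have total outer weight at least $-2N\eps\mu-Y_\sigma$. Hence $\sum_{\mathcal B}\Wo\le\Xi+N\mu$. So one of the following events, which depend only on the outer pairs, occurs:
\begin{itemize}
\item $\mathcal F_1$: $\Xi>4N\mu$.
\item $\mathcal F_2$: some set of at least $(1-\eps)N$ admissible cores has total outer weight at most $5N\mu$.
\end{itemize}

For $\vartheta=c/J$ with $c$ small, Lemma~\ref{lem:q}(a) gives $\E_qf^{2\vartheta}\le1+3\vartheta I_q$. Split $\Xi$ into the arcs that enter cores and those that leave them. The Cauchy--Schwarz inequality and Lemma~\ref{lem:gap} give $\E_{Q_\sigma}e^{\vartheta\Xi}\le2^Ne^{3\vartheta\mu N}$. Since $\mu/J\to\infty$,
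\[
Q_\sigma[\mathcal F_1]\le(2e^{-c\mu/J})^N\le e^{-\beta k}.
\]

A set of cores as in $\mathcal F_2$ can be chosen in at most $2^N$ ways, and it contains at least $(1-3\eps)k$ vertices. Markov's inequality and Lemmas~\ref{lem:gap} and \ref{lem:block} give
\[
Q_\sigma[\mathcal F_2]\le(8e^{7/\eps})^N\exp\Big(-\frac{1-3\eps}{(1+7\eps)^2}\beta k\Big)\le e^{-(1-18\eps)\beta k},
\]
provided $T$ is chosen with $8e^{7/\eps}\le e^{\eps T}$.

Changing measure back,
\[
P[\mathcal F_1\cup\mathcal F_2,\ \Do_\sigma\ge-2\eps\beta k]\le e^{2\eps\beta k}\psi_k^{n-k}Q_\sigma[\mathcal F_1\cup\mathcal F_2].
\]
By \eqref{eq:count}, the sum of this over all long cycles is at most
\[
\sum_{k>T_1/\beta}\frac2ke^{-\eps_0\beta k/2}\le\frac{C}{\eps_0T_1}.
\]
Since $T_1$ is arbitrary, the lemma follows.
\end{IEEEproof}

Lemmas~\ref{lem:large} and \ref{lem:small} give the lower bound on $P^*$ in Theorem~\ref{thm:window}(ii). The bound on $\beta$ is Lemma~\ref{lem:q}(b).

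\section{Proof of the converse bounds}
\subsection{A second moment lemma}
Let $n\theta\le2L$ and $2\le k\le L^3$, and let $\mathcal C$ be the set of $k$-cycles. For each $\sigma\in\mathcal C$, let $\cG_\sigma\subseteq\{|\Do_\sigma|\le1\}$ be an event determined by the outer pairs. We require that it be invariant under permuting the columns and be defined by the same rule for every $\sigma$. Put
\[
X_\sigma=\Lambda_\sigma\one_{\cG_\sigma},\qquad\tau=\E X_\sigma=Q_\sigma[\cG_\sigma],\qquad\nu=|\mathcal C|\psi_k^{n-k}\tau,\qquad
\Gamma=\frac1{|\mathcal C|\tau^2}\sum_{\sigma'}\E X_\sigma X_{\sigma'},
\]
where the sum is over the cycles $\sigma'\ne\sigma$ whose vertex set $S'$ meets $S$.

\begin{lemma}\label{lem:second}
With $\mathsf v=e/\nu+\Gamma+CL^7/(n\tau^2)$, we have $P[Z\ge1+\nu/100]\ge1/(1+4\mathsf v)-o(1)$.
\end{lemma}
\begin{IEEEproof}
We first show that $\Sigma=\sum_\sigma X_\sigma$ has variance at most $\mathsf v(\E\Sigma)^2$. The diagonal terms satisfy $\E X_\sigma^2\le e\psi_k^{-(n-k)}\tau$, and $\Gamma$ accounts for overlapping cycles.

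If $S$ and $S'$ are disjoint, then $X_\sigma$ and $X_{\sigma'}$ share only the pairs between $S$ and $S'$. These form $k$ columns for each cycle. The covariance is therefore at most the variance of the conditional expectation of $X_\sigma$ given $k$ columns. To bound this, take $j=\lfloor n/(k^2L)\rfloor$ disjoint groups of $k$ columns. The $j$ centered conditional expectations are orthogonal and have equal variance. The conditional expectation given all the groups is at most the product of $jk$ factors $\Lambda_{\sigma,y}$, so its second moment is at most $\psi_k^{-2jk}=O(1)$. Hence the covariance is at most $C/j\le CL^7/n$.

Cantelli's inequality now gives $P[\Sigma\ge\E\Sigma/2]\ge1/(1+4\mathsf v)$.

Next, $\E e^{\Di_\sigma}\ge\lambda^{k^2}=1-o(1)$ and $\E e^{2\Di_\sigma}\le1$, so $P[\Di_\sigma<-1]=o(1)$. This event is independent of $X_\sigma$. Thus, with high probability, the cycles with $\Di_\sigma<-1$ contribute at most $\E\Sigma/4$ to $\Sigma$. Every other cycle has $e^{2D(\sigma)}\ge e^{-3}\psi_k^{n-k}X_\sigma$. Summing over these cycles proves the lemma.
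\end{IEEEproof}

\subsection{Transpositions}
\begin{lemma}\label{lem:trans}
Let $n\theta\le2L$. If $x/(1+\kappa)\to\infty$, then $P^*\to0$. If $\kappa=O(1)$ and $x\ge c$, then $\limsup P^*<1$.
\end{lemma}
\begin{IEEEproof}
Take $k=2$ and $\cG_\sigma=\{|\Do_\sigma|\le1\}$. If $r=0$, then $\tau=1$. Otherwise, under $Q_\sigma$, each column adds $+1$ or $-1$ to $\delta$ with probability $2\alpha\gamma/(1-2\theta)\le\frac18$ each, and adds $0$ otherwise. The total is symmetric and unimodal, with variance at most $8n\alpha\gamma\le16\kappa/(1-r)^2$. The event $\cG_\sigma$ is $|\delta|\le1/\log(1/r)$, a central interval containing at least $c/(1-r)$ integers. Chebyshev's inequality and unimodality give $\tau\ge c/\sqrt{1+\kappa}$. Also $\nu\ge x^2\tau/3$.

Let $\sigma=(1\,2)$ and $\sigma'=(1\,3)$. For $y\notin\{1,2,3\}$, condition on $(A_{1y},B_{1y})=(g,h)$. Then $\Lambda_{\sigma,y}$ and $\Lambda_{\sigma',y}$ are independent, each with mean $(KK^\top K)_{gh}/(\psi_2K_{gh})$. Hence
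\[
\E\Lambda_{\sigma,y}\Lambda_{\sigma',y}\le\psi_3/\psi_2^2=e^{\theta+O(\theta^2)}.
\]
The two remaining factors contribute at most $\psi_2^{-2}$, by the Cauchy--Schwarz inequality. So $\E X_\sigma X_{\sigma'}\le2n/x$ and $\Gamma\le C/(x\tau^2)$. We conclude that
\[
\nu\ge\frac{cx^2}{\sqrt{1+\kappa}},\qquad\mathsf v\le\frac{C\sqrt{1+\kappa}}{x^2}+\frac{C(1+\kappa)}x+o(1).
\]
Both claims follow from Lemma~\ref{lem:second} and \eqref{eq:Z}.
\end{IEEEproof}

\subsection{Long cycles}
\begin{lemma}\label{lem:long}
If \eqref{eq:noisy} holds and $x\ge e^{(1+\eps_0)\beta}$, then $P^*\to0$.
\end{lemma}
\begin{IEEEproof}
Let
\[
\eps=\eps_0/50,\qquad k=\Big\lceil\frac{16\log L}{\eps_0\beta}\Big\rceil\le L^3,\qquad H=\lfloor(1-4\eps)k\mu\rfloor\le2L^4 .
\]
For rows $A,B$, put $z(A,B)=\lfloor k\varrho(A,B)\rfloor$. Let $\cG_\sigma$ be the event that all $2k$ rows are regular and there are heights $\mathsf h_i,\mathsf h_i'\in\{1,\dots,H\}$ with
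\[
\mathsf h'_i=\mathsf h_i+z(A_i,B_i)=\mathsf h_{\sigma(i)}+z(A_{\sigma(i)},B_i)\qquad(i\in S).
\]
On $\cG_\sigma$ the rounded scores telescope. So $|\Do_\sigma|\le1$, and by \eqref{eq:W} every path along $\sigma$ has
\begin{equation}\label{eq:heavy}
\Wo\ge n'I_q-2\eps\mu-H/k-1\ge\eps\mu .
\end{equation}

\emph{First moment.} Define a matrix $\mathsf M$ whose indices consist of a row and a height. Its entry at $((A,\mathsf h),(B,\mathsf h'))$ is $\prod_yK(A_y,B_y)/\sqrt\lambda$ if $A$ and $B$ are regular and $\mathsf h'=\mathsf h+z(A,B)$, and is zero otherwise. An outcome in $\cG_\sigma$ admits at most $H$ choices of heights, so
\[
\|\mathsf M\|^{2k}\le\tr(\mathsf M\mathsf M^\top)^k\le H(1+\eta^k)^{n'}\tau\le2H\tau .
\]
Let $F$ be the unit vector in $\ell^2(\mathbb Z)$ that is proportional to $\sin(\pi\mathsf h/(H+1))$ on $\{1,\dots,H\}$ and zero elsewhere. Then $\|F-F(\cdot+z)\|\le\pi|z|/H$. Test $\mathsf M$ against $u^{\otimes n'}\otimes F$ and $v^{\otimes n'}\otimes F$:
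\[
\|\mathsf M\|\overset{(a)}\ge\E_q\langle F,F(\cdot+z)\rangle-o(\beta)\ge1-\frac{\pi^2\E_qz^2}{2H^2}-o(\beta)\overset{(b)}\ge1-\frac{(1+o(1))\beta}{2(1-4\eps)^2}.
\]
Here $(a)$ uses \eqref{eq:reg}, and $(b)$ uses $\E_qz^2\le(1+o(1))k^2s^2$. It follows that
\[
\tau\ge\frac{e^{-(1+\eps_0/2)\beta k}}{2H}\ge L^{-C},\qquad\nu\ge\frac{x^k\tau}{4k}\ge\frac L{16},
\]
where $C$ depends only on $\eps_0$.

\emph{Overlapping cycles.} Let $\sigma'\ne\sigma$, and put $\mathcal T=S\cap S'$, $m=|\mathcal T|\ge1$ and $U=S\cup S'$. Let $\mathcal T_0$ be the set of $i\in\mathcal T$ with $\sigma(i)=\sigma'(i)$. These common arcs divide $\mathcal T$ into $w\ge1$ paths. Put
\[
R_y=\prod_{i\in\mathcal T}f(A_{iy},B_{iy})\Big/\prod_{i\in\mathcal T_0}f(A_{\sigma(i)y},B_{iy}).
\]
By \eqref{eq:heavy}, $\prod_{y\notin S}R_y\ge e^{w\eps\mu}$ on $\cG_\sigma$. Hence
\begin{equation}\label{eq:pair}
X_\sigma X_{\sigma'}\le e^{-w\eps\mu}\prod_{y\notin S}\Lambda_{\sigma,y}R_y\prod_{y\notin S'}\Lambda_{\sigma',y}.
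\end{equation}

Let $\cH$ be the simple bipartite graph on the symbols $A_i,B_i$, $i\in U$, whose edges are $A_iB_i$ for $i\in U$, $A_{\sigma(i)}B_i$ for $i\in S$, and $A_{\sigma'(i)}B_i$ for $i\in S'$. Its maximum degree is at most $3$. For $y\notin U$, pass to the reference measure and use $\psi_k\ge\lambda^k$. Every edge of $\cH$ is left with exponent one, so
\[
\E[\Lambda_{\sigma,y}R_y\Lambda_{\sigma',y}]\le\lambda^{-m}\E_0\prod_{\cH}f .
\]

Expand $\prod_{\cH}(1+\sqrt\eta\chi\chi')$ over edge subsets. A subset with a vertex of degree one has mean zero. For any other nonempty subset, choose the side with more vertices of degree three. Suppose that this side has $d$ such vertices, and $j\ge2$ nonisolated vertices in all. The subset then has $2j+d$ edges. We have $|\E_0\chi^3|\le\|\chi\|_\infty$ and $\|\chi\|_\infty\ge1$, and likewise for $\chi'$. So the term is at most
\[
\eta^j\big(\sqrt\eta\,\|\chi\|_\infty\|\chi'\|_\infty\big)^d=\eta^j\|f-1\|_\infty^d\le(\eta L)^j
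\]
in absolute value. There are at most $2(8k)^j$ such subsets. Thus $\E_0\prod_{\cH}f=1+O((k\eta L)^2)=1+o(1/n)$. Since $x\ge1$, the columns outside $U$ contribute at most $(1+o(1))n^m$ to the mean of \eqref{eq:pair}.

The other factors in \eqref{eq:pair} depend only on pairs inside $U$. Apply the Cauchy--Schwarz inequality to the two products. Each column of the second product has second moment at most $\psi_k^{-2}$. For each column of the first, one more application gives
\[
\E(\Lambda_{\sigma,y}R_y)^2\le\lambda^{-k}\E_0\Big[\prod_{i\in\mathcal T}f(A_{iy},B_{iy})^2\prod_{i\in S\setminus\mathcal T_0}f(A_{\sigma(i)y},B_{iy})^2\Big]\le\lambda^{-k}(\E_0f^4)^k .
\]
Since $\E_0f^4\le1+CL^2\eta$, these factors together contribute $1+o(1)$. So $\E X_\sigma X_{\sigma'}\le2n^me^{-w\eps\mu}$.

To specify $\sigma'$, choose $w$ paths along $\sigma$, then $k-m$ further vertices, and then a cyclic order of these $k-m+w$ objects. There are at most $k^{3w-1}n^{k-m}$ choices. Since $|\mathcal C|\ge n^k/(2k)$,
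\[
\Gamma\le\frac{4k}{\tau^2}\sum_{w\ge1}(k^3e^{-\eps\mu})^w=o(1),
\]
because $k$ and $1/\tau$ are bounded by powers of $L$ and $\mu/\log L\to\infty$. Lemma~\ref{lem:second} and \eqref{eq:Z} finish the proof.
\end{IEEEproof}

\subsection{Completing the proofs}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
Suppose that $x\to\infty$. Along a subsequence, either $x/(1+\kappa)\to\infty$ or $x=O(1+\kappa)$. In the first case Lemma~\ref{lem:trans} applies. In the second, \eqref{eq:noisy} holds and $\beta\to0$, so Lemma~\ref{lem:long} applies. In both cases $P^*\to0$.

For the other claim we may now assume $n\theta\ge L/2$. By Lemma~\ref{lem:flat} we may also assume that $\bfp$ is flat. The quantity $\cL(id)$ is the likelihood ratio of the true alignment against a pair of independent graphs. Changing to that measure shows that, for any estimator $\hat\Pi$,
\[
P[\hat\Pi=\Pi,\ \cL(id)\le n!/n]\le\frac{n!}n\cdot\frac1{n!}=\frac1n .
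\]
By Lemma~\ref{lem:flat}, $P[\cL(id)>n!/n]=\Phi(\zeta)+o(1)$.
\end{IEEEproof}

Theorem~\ref{thm:window}(i) is the second claim of Lemma~\ref{lem:trans}. The upper bounds in part (ii) are Theorem~\ref{thm:conv} and Lemma~\ref{lem:long}.

\appendices
\section{Inner pairs and the Brownian estimate}\label{app:lemmas}
We use Finner's inequality \cite{Fin}. If $F_1,\dots,F_m\ge0$ are functions of independent variables, and each variable enters at most $d$ of them, then $\E\prod F_i\le\prod(\E F_i^d)^{1/d}$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:Y}]
Constants here may depend on $\vartheta$. The reference density of $(A_e,B_{e'})$ is $\lambda f^2$ if $e=e'$. Otherwise it is the product of the two conditional expectations of $\lambda f^2$. In either case it is within $L^C\sqrt\eta$ of $1$ in mean square norm. Also $|f^\vartheta-1-\vartheta(f-1)|\le L^C(f-1)^2$. Hence
\[
\E f(A_e,B_{e'})^\vartheta\le1+L^C\eta
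\]
for each fixed real $\vartheta$.

Let $U$ be one of the $2k+1$ variables whose absolute values make up $Y_\sigma$. It is a signed sum of $N$ terms $\log f(A_e,B_{e'})$, where $N\le k^2$ for $\Di_\sigma$ and $N\le k$ for the others. Each pair enters at most three terms. Finner's inequality gives $\E e^{\pm2\vartheta U}\le e^z$ with $z=NL^C\eta$. Therefore
\[
\E e^{\vartheta|U|}\le1+\big(\E(2\sinh\vartheta U)^2\big)^{1/2}\le1+\sqrt{2(e^z-1)}\le e^{2(\sqrt z+z)}.
\]
Since $k\eta\le2Le^{-\sqrt L}$, the exponent is $o(k\eps_n)$ for $\Di_\sigma$ and $o(\eps_n)$ for each of the others. Each inner pair enters at most seven of the variables $U$, so a second use of Finner's inequality proves the lemma.
\end{IEEEproof}

We also use the martingale invariance principle \cite{DR}. Suppose that the predictable quadratic variations of a sequence of martingales started at zero converge in probability, at each time, to that of Brownian motion. Suppose also that the summed fourth moments of their increments tend to zero. Then the martingales converge in law to Brownian motion.

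\begin{IEEEproof}[Proof of Lemma~\ref{lem:block}]
We may assume that $\beta j\to T'$. Let $M$ be the sequence of partial sums of
\[
\varrho(A_{i_1},B_{i_1})-\varrho(A_{i_2},B_{i_1})+\varrho(A_{i_2},B_{i_2})-\cdots,
\]
started at $0$. Under $\widetilde Q$ it is a martingale, by Lemma~\ref{lem:q}(c). The conditional variance of an increment is a sum of $n'$ independent terms in $[0,J^2]$. It has mean $(1+o(1))s^2$ and variance $O(J^2s^2)=o(s^4)$. Each increment has fourth moment $O(s^4)$, and there are $2j-1$ increments. So $M/\mu$ converges to a standard Brownian motion $\mathsf B$ run for time $t_0=2T'/\pi^2$.

The integrand in the lemma is at most $e^2$. By \eqref{eq:reg}, we may therefore assume that all rows are regular, and we may also assume that all increments are $o(\mu)$. By \eqref{eq:W}, admissibility then prevents $M$ from falling more than $(1+5\eps)\mu$ below its running maximum. It also gives $\Wo(\cP)\ge\max M-2\mu$. Write $\overline{\mathsf B}$ for the running maximum of $\mathsf B$. The upper limit of the expectation in the lemma is at most
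\begin{equation}\label{eq:BM}
e^{2/\eps}\,\E\Big[e^{-\overline{\mathsf B}_{t_0}/\eps}\,\one\Big\{\sup_{[0,t_0]}(\overline{\mathsf B}-\mathsf B)\le1+5\eps\Big\}\Big].
\end{equation}

Let $w=\pi/(1+7\eps)$, and consider the process
\[
\exp\big(w^2\mathsf t/2-\overline{\mathsf B}_{\mathsf t}/\eps\big)\sin\big(w(\overline{\mathsf B}_{\mathsf t}-\mathsf B_{\mathsf t}+\eps)\big),
\]
stopped when $\overline{\mathsf B}-\mathsf B$ reaches $1+6\eps$. In It\^o's formula the time derivative cancels the second order term. The coefficient of $d\overline{\mathsf B}$ is nonpositive, because $w\cos(w\eps)\le\sin(w\eps)/\eps$. So the process is a nonnegative supermartingale. Its sine factor is never smaller than its initial value $\sin(w\eps)$. The expectation in \eqref{eq:BM} is therefore at most $e^{-w^2t_0/2}=e^{-T'/(1+7\eps)^2}$.
\end{IEEEproof}

\section{Proof of Corollary~\ref{cor}}
Part (a) follows from Theorems~\ref{thm:ach}, \ref{thm:conv} and \ref{thm:window}(i).

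For the other parts, note that $n\theta\ge L/2$ and $nI\ge2L-o(1)$ together imply $\zeta\to\infty$. Indeed, $tI-\log n!\ge n-o(n)$ by Stirling's formula, and Lemma~\ref{lem:flat} applies.

For (b) it is thus enough to show that $I\ge2\theta$. Fix the common marginal and increase $\Delta$ from $0$, where $I=\theta=0$. Using $2\alpha(1+r)\le1$,
\[
\frac{d\theta}{d\Delta}=(1-r)\big(1+2\alpha(1-r)\big)\le\frac{2(1-r)}{1+r}\le\log\frac1r=\frac12\frac{dI}{d\Delta}.
\]

For (c), if $n\rho^2/L\to\infty$, then $n\theta>3L$, and Theorem~\ref{thm:ach} and Lemma~\ref{lem:flat} apply. Otherwise we may assume $\rho^2=O(L/n)$. Taylor expansion then gives
\[
n\theta=n\rho^2/4+o(1/L),\qquad nI=2n\theta+o(1),\qquad r\to1 .
\]
When $n\theta=L+O(1)$, we have $f\to1$ uniformly, so $\mu\sim n\eta/2\sim L/2$, and also $s^2\sim L$. Hence $\beta\sim4\pi^2/L$, and the claim follows from the three theorems.

\end{document}
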